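\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Hh}{\mathcal H}
\newcommand{\NO}[1]{\mathcal{NO}_{#1}}
\newcommand{\Tc}{\mathcal{T}_{\rm cov}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\bs}{\backslash}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Undecidability of gauge-invariant uniqueness]
{Growth of divisors, and undecidability of the gauge-invariant uniqueness property}
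\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G,P)$ be a quasi-lattice ordered group. Suppose that $P$ has a finite generating set which is closed under complements, and that the number of divisors of an element grows subexponentially with its length. We prove that every gauge-compatible Nica covariant representation of a compactly aligned product system over $P$ then has normal coaction. This gives a gauge-invariant uniqueness theorem with no hypothesis on $G$. We use it to show that no algorithm decides, from a finite presentation of a quasi-lattice ordered monoid, whether the Cuntz-Nica-Pimsner algebra of the trivial product system has the gauge-invariant uniqueness property. Amenability in Nica's sense and nuclearity of the Toeplitz algebra are undecidable as well, even when every relation has the form $ab=cd$.
\end{abstract}

\maketitle

\section{Introduction}

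In 1992, Nica attached two $C^*$-algebras to each quasi-lattice ordered group $(G,P)$: a universal algebra, and the Toeplitz algebra $C^*_\lambda(P)$ acting on $\ell^2(P)$ \cite{N}. He called the pair amenable when the two agree. This happens when $G$ is amenable, and also for the free monoid in the free group. Laca and Raeburn \cite{LR} obtained many more examples by mapping $(G,P)$ into an amenable group in a controlled way, and their method has been refined several times since (see \cite{CL2002,HNSY}). In the other direction, Crisp and Laca \cite{CL2002} and Laca and Li \cite{LL} showed that Artin monoids fail to be amenable unless they are right-angled.

Fowler \cite{F} and Sims and Yeend \cite{SY} extended Nica's theory to product systems $X$ of Hilbert bimodules. Carlsen, Larsen, Sims and Vittadello \cite{CLSV} then constructed, under mild hypotheses, a co-universal quotient $\NO{X}^r$ of the Cuntz-Nica-Pimsner algebra $\NO{X}$. They proved that $\NO{X}$ has the gauge-invariant uniqueness property exactly when it equals this quotient. Co-universal algebras are now known to exist in far greater generality \cite{DKKLL,Seh}. There remains the question, raised in \cite[Section~4]{CLSV}, of when the gauge-invariant uniqueness property holds. For Toeplitz algebras of semigroups the corresponding question appears in \cite[Section~5]{Li12}. One candidate for an answer was that $P$ should embed in an amenable group, but Dor-On and Li have recently shown that this is not necessary for amenability of a submonoid of a group \cite{DL}.

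Our main result, Theorem~\ref{thm:main}, says that these questions have no algorithmic answer. We describe a computable family of finite presentations, each defining a quasi-lattice ordered group, for which the gauge-invariant uniqueness property, Nica's amenability and nuclearity of $C^*_\lambda(P)$ are equivalent and undecidable. In fact the amenable members of the family cannot be recursively enumerated, so no effective system of finite certificates can establish amenability in every case where it holds. The monoids are otherwise tame: their relations have the form $ab=cd$, so equality and divisibility are decided by a finite search.

To prove this we need a way of establishing amenability which uses nothing about $G$. Theorem~\ref{thm:growth} provides one. It applies when $P$ has a finite generating set closed under complements, and asks only that the number of divisors of an element of length $n$ be subexponential in $n$. The conclusion holds for all compactly aligned product systems over $P$ at once. The growth condition is also necessary within our family. We do not claim that it is necessary in general.

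The monoids in the family are made from three copies of a tiled surface, glued along the boundary. If the tiles can fill an infinite strip between two boundary lines, then the copies of the strip assemble into the product of a tree and a line, and a free group fixes a point of the boundary of the Nica spectrum. If they cannot, then long boundary lines lie far apart, and we show that this forces subexponential growth of divisors. To obtain least upper bounds we need each tile to be determined by any three of its corners. Tiles of this kind were introduced by Kari and Papasoglu \cite{KP}, and Lukkarila \cite{Luk} proved that their tiling problem is undecidable. We borrow his idea of drawing a diagonal with such tiles. We need periodic diagonals and reflecting boundaries, so we give a separate construction.

After a section of preliminaries, we prove the growth criterion in Section~\ref{sec:growth}. In Section~\ref{sec:strip} we introduce strip monoids and determine exactly when they are amenable. Section~\ref{sec:main} contains the undecidability theorem. The construction of diagonals is in an appendix.

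\section{Preliminaries}

We write $\lambda_G$ for the left regular representation of a discrete group $G$, and $\varepsilon_g$ for the standard basis vectors of $\ell^2(G)$. Tensor products of $C^*$-algebras are minimal.

\subsection{Quasi-lattice ordered groups}

Let $P$ be a submonoid of $G$ with $P\cap P^{-1}=\{e\}$, and write $g\le h$ if $g^{-1}h\in P$. The pair $(G,P)$ is \emph{quasi-lattice ordered} if any two elements $g,h\in G$ with a common upper bound in $P$ have a least one $g\vee h$ in $P$; we then write $g\vee h<\infty$. For $p,q\in P$ we put $[p,q]=\{r\mid p\le r\le q\}$, and call the elements of $[e,q]$ the \emph{divisors} of $q$. If $p\vee q<\infty$, the \emph{complement} $p\bs q$ is $p^{-1}(p\vee q)$. Left multiplication preserves joins, so
\begin{equation}\label{eq:compl}
(p_1p_2)\bs q=p_2\bs(p_1\bs q),\qquad
p\bs(q_1q_2)=(p\bs q_1)\big((q_1\bs p)\bs q_2\big)
\end{equation}
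whenever the left-hand sides are defined.

The \emph{Nica spectrum} $\Omega\subset\{0,1\}^P$ is the compact space of nonempty hereditary directed subsets of $P$. The indicator functions $\chi_p$ of the sets $\{\omega\mid p\in\omega\}$ generate $C(\Omega)$. They are universal among projections satisfying $\chi_e=1$ and $\chi_p\chi_q=\chi_{p\vee q}$, where $\chi_\infty=0$, because the characters of these relations are the points of $\Omega$. The monoid $P$ acts on $\Omega$ by
\[
p\cdot\omega=\{r\in P\mid r\le pq\text{ for some }q\in\omega\}.
\]
Thus $r\in p\cdot\omega$ if and only if $p\vee r<\infty$ and $p\bs r\in\omega$. This action extends to a partial action of $G$ in which $pq^{-1}$ carries $q\cdot\omega$ to $p\cdot\omega$. The \emph{boundary} $\partial\Omega$ is the closure of the set of maximal elements of $\Omega$, and is invariant \cite{CL,L}. For countable $P$, the algebra $C^*_\lambda(P)$ is nuclear if and only if the groupoid $G\ltimes\Omega$ is amenable \cite[Theorem~6.44]{Li17}.

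\subsection{Representations of product systems}\label{sub:ps}

We use the terminology of \cite[Section~2]{CLSV}. Let $X$ be a compactly aligned product system over $P$. The algebra $\Tc(X)$ is universal for Nica covariant representations $\psi$ of $X$, and $\psi_*$ denotes the homomorphism induced by $\psi$. This algebra is the closed span of the elements $i_X(x)i_X(y)^*$. It carries the gauge coaction $\delta$, for which $\delta(i_X(x))=i_X(x)\otimes i_G(p)$ when $x\in X_p$. A representation $\psi\colon X\to B$ is \emph{gauge-compatible} for a coaction $\beta$ on $B$ if $\beta$ and $\psi$ satisfy the same formula. A coaction $\beta$ is \emph{normal} if $(\id\otimes\lambda_G)\circ\beta$ is injective.

Suppose that the left actions in $X$ are injective, or that $P$ is directed and $X$ is $\tilde\phi$-injective. The quotient $\NO{X}$ of $\Tc(X)$ is generated by a representation $j_X$, and has a gauge coaction $\nu$. It has the \emph{gauge-invariant uniqueness property} if every equivariant surjection from $\NO{X}$ which is injective on the coefficient algebra is injective. By \cite[Corollary~4.11]{CLSV}, this holds if and only if $\nu$ is normal.

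The \emph{trivial product system} has $X_p=\CC 1_p$ for all $p$. In this case $\Tc(X)$ is Nica's universal algebra. The pair $(G,P)$ is \emph{amenable} if the canonical conditional expectation on this algebra is faithful \cite{N,LR}, which is equivalent to normality of $\delta$ \cite[Lemma~1.4]{Q}. By \cite[Corollary~5.6]{CLSV}, $\NO{X}$ is canonically isomorphic to the full partial crossed product $C(\partial\Omega)\rtimes G$.

\subsection{Presentations of monoids}

We need two results from Garside theory. The first is a special case of Dehornoy's cube criterion \cite[Proposition~II.4.16]{Gar}.

\begin{prop}\label{prop:cube}
Let $P$ be presented by relations $ab'=ba'$, where $a,b,a',b'$ are letters, $a\ne b$, and there is at most one relation for each pair $\{a,b\}$. For such a relation put $\theta(a,b)=b'$ and $\theta(b,a)=a'$, and let $\theta(a,a)$ be the empty word. Suppose that for all distinct letters $a,b,c$, the words
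\[
\theta(\theta(a,b),\theta(a,c))\quad\text{and}\quad\theta(\theta(b,a),\theta(b,c))
\]
are both undefined or both empty. Then $P$ is left cancellative, and any two elements with a common right multiple have a least one. Distinct letters $a,b$ have a common right multiple if and only if $\theta(a,b)$ is defined, and the least one is then $a\theta(a,b)$.
\end{prop}

A \emph{gcd-monoid} is a cancellative monoid without nontrivial units in which any two elements have a left gcd and a right gcd. It is \emph{noetherian} if proper left and right divisibility are well-founded. It satisfies the \emph{$3$-Ore condition} if any three elements which pairwise have common right multiples have a common right multiple, and likewise on the left. The following is part of \cite[Theorem~A]{Deh}.

\begin{prop}\label{prop:ore}
A noetherian gcd-monoid $P$ satisfying the $3$-Ore condition embeds in its enveloping group $G$. Each element of $PP^{-1}$ has exactly one expression $ab^{-1}$ in which $a,b\in P$ have trivial right gcd.
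\end{prop}

In this situation $(G,P)$ is quasi-lattice ordered. Indeed, if $g=ab^{-1}$ as above and $g\le p\in P$, then $g=pq^{-1}$ for some $q\in P$, and cancelling the right gcd of $p$ and $q$ gives $a\le p$. So $a$ is the least upper bound of $g$ in $P$. Moreover, elements of a gcd-monoid with a common right multiple have a least one \cite[Section~2]{Deh}.

\section{Growth of divisors and the uniqueness theorem}\label{sec:growth}

\begin{dfn}
Let $(G,P)$ be a quasi-lattice ordered group. A finite set $S\subset P$ is a \emph{complemented generating set} if it contains $e$, generates the monoid $P$, and contains $s\bs t$ whenever $s,t\in S$ and $s\vee t<\infty$. Write $S^n$ for the set of products of $n$ elements of $S$, and put
\[
D(n)=\max\{\,|[e,p]| \mid p\in S^n\,\}.
\]
We say that $P$ has \emph{subexponential divisor growth} if $D(n)^{1/n}\to1$.
\end{dfn}

Each $\omega\in\Omega$ is closed under joins, so it contains the elements
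\[
\Delta_k(\omega)=\bigvee(\omega\cap S^k),\qquad k\ge 0.
\]
These increase with $k$, and each $\Delta_k$ is a locally constant function of $\omega$. The next lemma says that the sequence is equivariant up to a shift by one step.

\begin{lemma}\label{lem:sandwich}
Let $(G,P)$ be a quasi-lattice ordered group with a complemented generating set $S$. For $\omega\in\Omega$, $s\in S$ and $k\ge0$, we have $\Delta_k(\omega)\in S^{k|S|}$ and
\[
\Delta_k(s\cdot\omega)\le s\Delta_k(\omega)\le\Delta_{k+1}(s\cdot\omega).
\]
\end{lemma}

\begin{proof}
If $q\in S^k$ and $p\vee q<\infty$, then $p\bs q\in S^k$. For $p\in S$ this follows from the second formula in \eqref{eq:compl} by induction on $k$, and the first formula then gives it for all $p$. In particular, a join of $j$ elements of $S$ lies in $S^j$.

Write $\Delta=\Delta_k(\omega)$. If $q\in S^k$, $t\in S$ and $qt\in\omega$, then $q\le\Delta$, so $\Delta\bs(qt)=(q^{-1}\Delta)\bs t\in S$. Hence $\Delta^{-1}\Delta_{k+1}(\omega)$ is a join of elements of $S$, and the first assertion follows by induction.

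If $q\in(s\cdot\omega)\cap S^k$, then $s\bs q\in\omega\cap S^k$, so $q\le s(s\bs q)\le s\Delta_k(\omega)$. If $q\in\omega\cap S^k$, then $sq\in(s\cdot\omega)\cap S^{k+1}$. Taking joins over $q$ gives the two inequalities.
\end{proof}

We now average over a nested family of intervals, as in the usual proof that a hyperbolic group acts amenably on its boundary (see \cite[Section~5.3]{BO}).

\begin{prop}\label{prop:means}
Let $(G,P)$ be a quasi-lattice ordered group with a complemented generating set and subexponential divisor growth. There are locally constant maps $\mu_n$ from $\Omega$ to the finitely supported probability measures on $G$ such that $\mu_n(\omega)$ is supported in $\omega$ and, for every $p\in P$,
\[
\sup_{\omega\in\Omega}\|\mu_n(p\cdot\omega)-p\mu_n(\omega)\|_1\to0 .
\]
\end{prop}

\begin{proof}
Fix $n\ge2$. For $0\le i\le n$ put $E_i(\omega)=[\Delta_{n-i}(\omega),\Delta_{n+i}(\omega)]$. These nonempty subsets of $\omega$ increase with $i$, and have at most $D(2n|S|)$ elements. Let $\mu_n(\omega)$ be the average of the uniform probability measures on $E_1(\omega),\dots,E_{n-1}(\omega)$.

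Fix $s\in S$ and put $\eta=s\cdot\omega$. For $1\le i\le n-1$, Lemma~\ref{lem:sandwich} gives
\[
E_{i-1}(\eta)\subset sE_i(\omega)\subset E_{i+1}(\eta).
\]
If two finite sets contain $E$ and are contained in $E'$, then their uniform measures differ in norm by at most $2(1-|E|/|E'|)\le2\log(|E'|/|E|)$. Therefore
\[
\|\mu_n(\eta)-s\mu_n(\omega)\|_1
\le\frac2{n-1}\sum_{i=1}^{n-1}\log\frac{|E_{i+1}(\eta)|}{|E_{i-1}(\eta)|}
\le\frac{4\log D(2n|S|)}{n-1},
\]
which tends to $0$. Since $S$ generates $P$, the result follows.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $(G,P)$ be a quasi-lattice ordered group, let $X$ be a compactly aligned product system over $P$, and let $\psi$ be a Nica covariant representation of $X$ on a Hilbert space $\Hh$. There is a unital representation $\pi$ of $C(\Omega)$ on $\Hh$ such that
\[
\pi(f)\psi(x)=\psi(x)\pi(f^p)\quad\text{for $x\in X_p$ and $f\in C(\Omega)$},
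\]
where $f^p(\omega)=f(p\cdot\omega)$.
\end{lemma}

\begin{proof}
Put $Q_e=1$ and $Q_\infty=0$. For $p\ne e$, let $Q_p$ be the projection onto the closed span of $\psi(X_p)\Hh$. This is the strong limit of the image under $\psi^{(p)}$ of an approximate identity for $\Kk(X_p)$. For $p,q\neq e$, Nica covariance gives $Q_pQ_q=Q_{p\vee q}Q_pQ_q$. Since $Q_{p\vee q}\le Q_p,Q_q$, we obtain $Q_pQ_q=Q_{p\vee q}$. So there is a unital representation $\pi$ with $\pi(\chi_p)=Q_p$.

Let $x\in X_p$ and $q\ne e$. Then $\psi(x)$ maps $Q_q\Hh$ into $Q_{pq}\Hh$. Also $\psi(x)^*$ maps $Q_{pq}\Hh$ into $Q_q\Hh$. This is clear if $p=e$, and otherwise follows from $\psi(x)^*\psi(yz)=\psi(\langle x,y\rangle z)$ for $y\in X_p$ and $z\in X_q$. Hence $Q_{pq}\psi(x)=\psi(x)Q_q$, and this also holds for $q=e$. Thus $Q_r\psi(x)=Q_{p\vee r}\psi(x)$ equals $\psi(x)Q_{p\bs r}$ if $p\vee r<\infty$, and $0$ otherwise. This is the required identity for $f=\chi_r$, and these functions span a dense subspace of $C(\Omega)$.
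\end{proof}

The passage from approximately equivariant measures to normality is modelled on \cite[Section~4]{Exel}.

\begin{theorem}\label{thm:growth}
Let $(G,P)$ be a quasi-lattice ordered group with a complemented generating set and subexponential divisor growth. Let $X$ be a compactly aligned product system over $P$.
\begin{enumerate}
\item If $\psi\colon X\to B$ is a Nica covariant representation which generates $B$ and is gauge-compatible for a coaction $\beta$, then $\beta$ is normal.
\item If the left actions in $X$ are injective, or if $P$ is directed and $X$ is $\tilde\phi$-injective, then $\NO{X}$ has the gauge-invariant uniqueness property.
\item The pair $(G,P)$ is amenable, and $C^*_\lambda(P)$ is nuclear.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Represent $B$ faithfully on $\Hh$, and take $\mu_n$ and $\pi$ from Proposition~\ref{prop:means} and Lemma~\ref{lem:proj}. Define $\xi_{n,g}\in C(\Omega)$ by $\xi_{n,g}(\omega)=\mu_n(\omega)(g)^{1/2}$. For each $n$ only finitely many of these are nonzero, and
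\[
V_nh=\sum_{g\in G}\pi(\xi_{n,g})h\otimes\varepsilon_g
\]
defines an isometry $V_n\colon\Hh\to\Hh\otimes\ell^2(G)$. For $x\in X_p$, Lemma~\ref{lem:proj} gives
\[
\big(\psi(x)\otimes\lambda_G(p)\big)^*V_nh-V_n\psi(x)^*h
=\sum_{g\in G}\pi\big(\xi_{n,pg}^{\,p}-\xi_{n,g}\big)\psi(x)^*h\otimes\varepsilon_g .
\]
Since $|\sqrt a-\sqrt b|^2\le|a-b|$ for $a,b\ge0$, the square of the norm of this vector is at most
\[
\|x\|^2\|h\|^2\sup_{\omega}\|\mu_n(p\cdot\omega)-p\mu_n(\omega)\|_1 .
\]
Write $\beta_\lambda=(\id\otimes\lambda_G)\circ\beta$. The estimate shows that $V_n^*\beta_\lambda(b)V_n\to b$ in norm when $b=\psi(x)\psi(y)^*$. Such elements span a dense subspace, so the same holds for all $b\in B$. Hence $\beta_\lambda$ is injective.

(2) Apply (1) to $j_X$, and use \cite[Corollary~4.11]{CLSV}.

(3) Amenability is (1) for the universal representation of the trivial product system. Proposition~\ref{prop:means} shows that $\|\mu_n(p\cdot\omega)-pq^{-1}\mu_n(q\cdot\omega)\|_1\to0$ uniformly in $\omega$. Since $\mu_n(\omega)$ is supported in $\omega$, it is a measure on the arrows of $G\ltimes\Omega$ with range $\omega$. So this groupoid is amenable, and $C^*_\lambda(P)$ is nuclear.
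\end{proof}

\begin{example}
In a right-angled Artin monoid on $k$ generators, the generators and $e$ form a complemented generating set. A divisor of a given element is determined by its image in $\NN^k$, so $D(n)\le(n+1)^k$ and Theorem~\ref{thm:growth} applies. A nonabelian Artin monoid of finite type also has a complemented generating set, namely the divisors of its Garside element. The conclusion of Theorem~\ref{thm:growth} fails for it \cite[Remark~5.4]{CLSV}, so the growth hypothesis cannot be omitted.
\end{example}

\section{Analysis of strip monoids}\label{sec:strip}

In this section we construct a class of finitely presented monoids for which the converse of Theorem~\ref{thm:growth} holds.

\begin{dfn}
A \emph{strip system} consists of a finite set $L=L_-\sqcup L_0\sqcup L_+$ and sets
\[
T\subset L_0\times L\times L\times L_0,\qquad T_\pm\subset L_\pm\times L_0\times L_\pm,
\]
such that an element of $T$ is determined by any three of its entries, and an element of $T_-$, or of $T_+$, is determined by its middle entry.

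A \emph{strip} of width $k\ge1$ is a map $\sigma\colon\{(i,j)\in\ZZ^2\mid 0\le i-j\le k\}\to L$ with the following property. For $(i,j)$ in the domain, write
\[
a=\sigma(i,j),\quad b=\sigma(i+1,j),\quad c=\sigma(i,j+1),\quad a'=\sigma(i+1,j+1)
\]
when these are defined. Then $(a,b,a')\in T_-$ if $i-j=0$, $(a,c,a')\in T_+$ if $i-j=k$, and $(a,b,c,a')\in T$ otherwise.
\end{dfn}

\begin{rmk}\label{rmk:rows}
The conditions on a strip relate only consecutive rows $(\sigma(j,j),\dots,\sigma(j+k,j))$. If they can be met by more than $|L|^{k+1}$ consecutive rows, then two of those rows coincide. So there is then a strip of width $k$ which is periodic in the direction $(1,1)$.
\end{rmk}

Fix a strip system. For $a,b\in L$ and $s\in\{1,2,3\}$, we take a \emph{horizontal letter} $h_s(a,b)$ and a \emph{vertical letter} $v_s(a,b)$. We call $s$ the \emph{sheet} of the letter. A \emph{diamond} is one of the following sets of words:
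\begin{align*}
&\{h_s(a,b)v_s(b,a'),\ v_s(a,c)h_s(c,a')\}&&\text{for $(a,b,c,a')\in T$ and a fixed $s$};\\
&\{h_s(a,b)v_s(b,a')\mid s=1,2,3\}&&\text{for }(a,b,a')\in T_-;\\
&\{v_s(a,c)h_s(c,a')\mid s=1,2,3\}&&\text{for }(a,c,a')\in T_+.
\end{align*}
Diamonds of the first kind are \emph{squares}, and the others are \emph{wall diamonds}. The \emph{strip monoid} $P$ is generated by the letters, subject to the relations that any two words in a diamond are equal. Let $G$ be the group with the same presentation. We identify a diamond with the element of $P$ which it represents. Counting horizontal and vertical letters defines a homomorphism $\deg\colon P\to\NN^2$.

\begin{theorem}\label{thm:strip}
Let $P$ be the monoid of a strip system. Then $P$ embeds in $G$, the pair $(G,P)$ is quasi-lattice ordered, and the following are equivalent.
\begin{enumerate}
\item The system has no strip.
\item The monoid $P$ has subexponential divisor growth.
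\item For every compactly aligned product system $X$ over $P$ with injective left actions, $\NO{X}$ has the gauge-invariant uniqueness property.
\item For the trivial product system $X$ over $P$, $\NO{X}$ has the gauge-invariant uniqueness property.
\item The pair $(G,P)$ is amenable.
\item The algebra $C^*_\lambda(P)$ is nuclear.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. Call two distinct letters \emph{coinitial} if they begin two words of one diamond. The definition of a strip system gives the following facts.
\begin{itemize}
\item[(D1)] No word belongs to two diamonds.
\item[(D2)] The words of a diamond have distinct first letters, and any two of these letters determine the diamond.
\item[(D3)] Coinitial letters in the same sheet have different directions, and their diamond is a square. Coinitial letters in different sheets differ only in their sheet, and their diamond is a wall diamond.
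\end{itemize}
The same statements hold for last letters.

\begin{lemma}\label{lem:ql}
The strip monoid $P$ is a gcd-monoid which embeds in $G$, and $(G,P)$ is quasi-lattice ordered. Distinct letters have a common right multiple only if they are coinitial, and their join is then their diamond; likewise for left multiples and last letters. The letters together with $e$ form a complemented generating set.
\end{lemma}

\begin{proof}
By (D2), the presentation has the form required in Proposition~\ref{prop:cube}. Let $a,b,c$ be distinct letters, and suppose that $\theta(\theta(a,b),\theta(a,c))$ is defined. The letters $\theta(a,b)$ and $\theta(a,c)$ both have the sheet of $a$ and the direction other than that of $a$. By (D3) they are not coinitial, so they are equal. By (D1), $a$, $b$ and $c$ then begin three words of one diamond, and both words in the cube criterion are empty. This argument is symmetric in $a$ and $b$, so Proposition~\ref{prop:cube} applies. It also applies to the opposite monoid. The relations preserve length, so $P$ is noetherian, has no nontrivial units, and each element has finitely many divisors on either side. The least common multiple of the common divisors of two elements is their gcd. So $P$ is a gcd-monoid.

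The complement of a letter by a letter has length at most one. So by \eqref{eq:compl}, $p\bs q$ is never longer than $q$.

We check the $3$-Ore condition for right multiples; the other side is symmetric. By (D3),
\begin{equation}\label{eq:third}
\parbox{0.8\textwidth}{a letter which has a common right multiple with each of two first letters of a wall diamond is itself a first letter of that diamond.}
\end{equation}
Among three distinct pairwise coinitial letters, two have the same direction, and so are first letters of a wall diamond. By \eqref{eq:third} all three divide it. This proves the condition for elements of length at most one.

Now let $p,q,r$ pairwise have common right multiples, and argue by induction on the sum of their lengths. We may assume that $p=p_1p_2$ with $p_1,p_2\ne e$. By induction $p_1,q,r$ have a common right multiple. Hence $p_2$, $p_1\bs q$ and $p_1\bs r$ pairwise have common right multiples, and by induction they have a common right multiple $m$. Then $p_1m$ is a common right multiple of $p,q,r$. Proposition~\ref{prop:ore} and the discussion following it complete the proof.
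\end{proof}

\begin{prop}\label{prop:fail}
If the strip system has a strip, then statements \textup{(4)}, \textup{(5)} and \textup{(6)} of Theorem~\ref{thm:strip} are false.
\end{prop}

\begin{proof}
By Remark~\ref{rmk:rows} there is a strip $\sigma$ of some width $k$ with a period $(l,l)$, and we may take $l\ge k$. A lattice path in its domain whose steps go right or up spells a word in each sheet. Two such paths with the same endpoints differ by squares, so in a given sheet they spell the same element of $P$.

Let $r_s$ be the word in sheet $s$ from $(0,0)$ to $(k,0)$. The paths from $(0,0)$ to $(l,l)$ spell a product $y$ of wall diamonds, which does not depend on the sheet. Likewise the paths from $(k,0)$ to $(k+l,l)$ spell a product $z$ of wall diamonds. We have $r_s\le y$ and $yr_s=r_sz$. Put
\[
\omega=\bigcup_n[e,y^n],\qquad\eta=\bigcup_n[e,z^n].
\]
Since $y^n\le r_sz^n=y^nr_s\le y^{n+1}$, we have $r_s\cdot\eta=\omega$ for $s=1,2,3$.

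We claim that $\eta$ is maximal in $\Omega$. Otherwise there are $\eta'\in\Omega$ containing $\eta$, an element $q\le z^n$ and a letter $a$ with $qa\in\eta'\setminus\eta$. Then $z^n\vee qa=z^nb$ for a letter $b$. Both $z^nb$ and $z^{n+1}$ lie in $\eta'$, so $b$ has a common right multiple with the first wall diamond of $z$. By \eqref{eq:third}, $b\le z$. This gives $qa\in\eta$, a contradiction. So $\eta\in\partial\Omega$.

Let $\FF_3$ be the free group on $t_1,t_2,t_3$. Send $h_s(a,b)$ to $t_s$ if $a\in L_-$, send $v_s(a,b)$ to $t_s^{-1}$ if $b\in L_-$, and send all other letters to $e$. Every word of every diamond is sent to $e$, so this defines a homomorphism $G\to\FF_3$. It takes $r_s$ to $t_s$. Hence the elements $r_sr_{s'}^{-1}$ generate a nonabelian free group. This group fixes $\omega$, so $G\ltimes\Omega$ is not amenable and (6) fails. By Kesten's theorem \cite{Kes}, we also have $\|\sum_s\lambda_G(r_s)\|<3$.

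Let $X$ be the trivial product system. The algebra $\NO{X}\cong C(\partial\Omega)\rtimes G$ has a representation on $\ell^2(\partial\Omega)$ in which $j_X(1_p)$ sends the basis vector at $\rho$ to the basis vector at $p\cdot\rho$. Applying it to the basis vector at $\eta$ shows that $\sum_sj_X(1_{r_s})$ has norm $3$. Hence so does $\sum_si_X(1_{r_s})$. On the other hand, for any contractions $u_s$ on a Hilbert space $\Hh$,
\[
\Big\|\sum_su_s\otimes\lambda_G(r_s)\Big\|\le\Big\|\sum_s\lambda_G(r_s)\Big\|<3,
\]
as one sees by comparing $\xi\in\ell^2(G,\Hh)$ with the function $g\mapsto\|\xi(g)\|$. So neither $\nu$ nor $\delta$ is normal, and (4) and (5) fail.
\end{proof}

To count divisors when there is no strip, we cut the intervals of $P$ into planar pieces. Fix $w\in P$. Two divisors $p$ and $pa$ of $w$ are joined by an \emph{$s$-edge} if $a$ is a letter of sheet $s$. An \emph{$s$-flat} is a connected component of $[e,w]$ for the $s$-edges. A \emph{wall} is a connected component of $[e,w]$ for the relation which joins $p$ to $pd$ whenever $d$ is a wall diamond.

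By (D3), distinct wall diamonds have no common right multiple and no common left multiple. So each wall is a chain $p<pd_1<\dots<pd_1\cdots d_l$ in which the $d_i$ are wall diamonds. We call $l\ge0$ its \emph{length}. A wall diamond can be spelt in every sheet, so a flat which meets a wall contains it.

\begin{lemma}\label{lem:flat}
Let $p$ and $q$ lie in one $s$-flat, and suppose that $\deg p\le\deg q$. Then $q=pu$ for a word $u$ in sheet $s$. In particular, $\deg$ is injective on each flat.
\end{lemma}

\begin{proof}
All words in this proof are in sheet $s$. We first show that if a letter $a$ and a word $u$ have a common left multiple, and $u$ contains a letter with the direction of $a$, then $u=u'a$ in $P$ for some word $u'$. Write $u=u_0b$ with $b$ a letter. If $b$ has the direction of $a$, then $b=a$ by (D3). Otherwise the least common left multiple of $a$ and $b$ is a square $a'b=b'a$, in which $a'$ has the direction of $a$. Then $a'$ and $u_0$ have a common left multiple. By induction on length, $u_0=u_0'a'$, and so $u=u_0'b'a$.

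Cancelling one letter at a time, we deduce that if words $u$ and $v$ have a common left multiple and $\deg v\le\deg u$, then $u=u'v$ for some word $u'$.

Now join $p$ to $q$ by a path of $s$-edges. Suppose that the path goes down an edge and then up an edge. Either the two edges coincide and can be deleted, or they begin the two sides of a square. In the second case the top of the square is a join of divisors of $w$, so we may replace the two edges by the other two edges of the square. Repeating this, we reach a path which first goes up and then goes down. Thus $pu=qv$ for words $u,v$ with $\deg v\le\deg u$. So $u=u'v$ and $q=pu'$.
\end{proof}

\begin{lemma}\label{lem:apart}
Suppose that the strip system has no strip. Let $k\ge1$, and let $p_0,\dots,p_l$ and $q_0,\dots,q_l$ be consecutive elements of two walls in one flat, with $\deg q_t=\deg p_t+(k,0)$. Then $l<|L|^{k+1}$.
\end{lemma}

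\begin{proof}
By Lemma~\ref{lem:flat}, $q_t$ is obtained from $p_t$ by a word of $k$ horizontal letters. The divisors along these words fill a parallelogram with $l+1$ rows. By the same lemma, vertically adjacent points of the parallelogram are joined by vertical letters.

The two paths around a unit cell spell the same element of $P$, so by (D1) they form a square. The path from $p_t$ to $p_{t+1}$ is horizontal and then vertical, and spells a wall diamond, which must therefore come from $T_-$. Similarly the path from $q_t$ to $q_{t+1}$ comes from $T_+$. Neighbouring cells share a letter, so the elements of $L$ named by the letters agree at each point. We obtain $l+1$ consecutive rows satisfying the conditions for a strip of width $k$, and Remark~\ref{rmk:rows} applies.
\end{proof}

\begin{prop}\label{prop:subexp}
If the strip system has no strip, then $P$ has subexponential divisor growth.
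\end{prop}

\begin{proof}
Fix $w\in P$ of length $n$. Let $\Gamma$ be the bipartite graph whose vertices are the walls and the $s$-flats for $s=1,2,3$, with an edge when a wall is contained in a flat. Flats for different $s$ count as different vertices. A word for $w$ gives a walk in $\Gamma$, which alternates between the walls of its prefixes and the flats of its letters.

Applying a square relation replaces a subwalk $F,W,F$ by $F,W',F$. Applying a wall relation replaces a subwalk $W,F,W',F,W$ by another of that form with the same ends. So all words for $w$ give homotopic walks. Lift them from a common base point to the tree $\tilde\Gamma$ which covers $\Gamma$. The lifts have the same endpoint. Let $\gamma$ be the geodesic from the base point to this endpoint; it passes through at most $n$ flats.

Let $p$ be a divisor of $w$, and choose a word for $w$ with $p$ as a prefix. Let $Z$ be the vertex of $\tilde\Gamma$ which its lifted walk reaches at $p$. Let $Z'$ be the first wall vertex on the geodesic from $\gamma$ to $Z$. The walk visits $Z'$ at or before $p$, and again at or after $p$. So $p$ lies between two elements of a wall which is on $\gamma$ or is contained in a flat on $\gamma$.

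Let $M(l)$ be the largest number of divisors of a product of at most $l$ wall diamonds. Each flat has at most $(n+1)^2$ elements by Lemma~\ref{lem:flat}, so
\begin{equation}\label{eq:DM}
D(n)\le\big(1+n(n+1)^2\big)M(n).
\end{equation}

To estimate $M$, let $w$ be a product of exactly $l$ wall diamonds. The partial products form a wall $W_0$, and $\gamma$ is a single vertex over $W_0$. Three flats contain $W_0$. Repeat the argument above, taking for $Z'$ the second wall vertex on the geodesic from $\gamma$ to $Z$. It shows that each divisor outside $W_0$ lies between two elements of a wall $W\ne W_0$ contained in one of these three flats.

The map $\deg$ embeds each of the three flats in $\{0,\dots,l\}^2$, and takes $W_0$ onto the main diagonal. So $W$ lies on a parallel diagonal at some horizontal distance $k\ge1$, and has length at most $l-k$. In each flat, a diagonal carries at most one wall of length greater than $l/2$. Lemma~\ref{lem:apart}, applied to $W$ and part of $W_0$, shows that $W$ has length less than $|L|^{k+1}$. So for every $k_0\ge1$ and every $l\ge 2|L|^{k_0}$,
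\begin{equation}\label{eq:rec}
|[e,w]|\le l+1+3(l+1)^2M(\lfloor l/2\rfloor)+6\sum_{k=k_0}^{l}M(l-k).
\end{equation}

Fix $\alpha>1$. Choose $k_0$ with $6\sum_{k\ge k_0}\alpha^{-k}\le\frac12$. Then choose $l_0\ge2|L|^{k_0}$ such that $l+1+3(l+1)^2\alpha^{l/2}\le\frac12\alpha^l$ for all $l\ge l_0$. Induction using \eqref{eq:rec} gives $M(l)\le M(l_0)\alpha^l$ for all $l$. Since $\alpha$ was arbitrary, \eqref{eq:DM} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Lemma~\ref{lem:ql} gives the first assertions and a complemented generating set. Proposition~\ref{prop:subexp} shows that (1) implies (2). By Theorem~\ref{thm:growth}, (2) implies (3), (5) and (6), and (4) is a case of (3). By Proposition~\ref{prop:fail}, each of (4), (5) and (6) implies (1).
\end{proof}

\section{The undecidability theorem}\label{sec:main}

A \emph{Wang tile} is a unit square with coloured sides. A tiling places a tile at each point of $\ZZ^2$ so that touching sides have the same colour. Consider a finite set of Wang tiles with a distinguished \emph{blank} tile, whose four sides have the same colour. A tiling is \emph{finite} if the set of points carrying a nonblank tile is finite and nonempty. Kari proved that it is undecidable whether such a set has a finite tiling \cite{Kari}.

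\begin{theorem}\label{thm:main}
There is an algorithm which takes a finite set $\tau$ of Wang tiles with a blank tile, and returns a finite presentation with relations of the form $ab=cd$, such that the following hold. The monoid $P$ with this presentation embeds in the group $G$ with this presentation, and $(G,P)$ is quasi-lattice ordered. Each of statements \textup{(2)--(6)} of Theorem~\ref{thm:strip} holds if and only if $\tau$ has no finite tiling.

In particular, the gauge-invariant uniqueness property for the trivial product system, amenability of $(G,P)$ and nuclearity of $C^*_\lambda(P)$ are undecidable for finitely presented quasi-lattice ordered monoids.
\end{theorem}

We first turn finite tilings into sequences. Let $U$ be a finite set with an involution $u\mapsto\bar u$ and relations $H,V\subset U\times U$. For $m,N\ge1$, an \emph{$(m,N)$-sequence} is a map $u\colon\ZZ\to U$ such that for all $n$,
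\[
(u(n),u(n+1))\in H,\qquad(u(n),u(n+m))\in V,\qquad u(n+N)=\overline{u(n)}.
\]

\begin{lemma}\label{lem:seq}
From $\tau$ one can compute $U$, $H$ and $V$ with the following properties.
\begin{enumerate}
\item If $\tau$ has a finite tiling, then for some $m>2$ there is an $(m,N)$-sequence for every large $N$.
\item If there is an $(m,N)$-sequence for some $m$ and $N$, then $\tau$ has a finite tiling.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_0$ consist of a symbol $\circ$, which carries the blank tile, and all triples $(t,\alpha,\beta)$ with $t\in\tau$ and $\alpha,\beta\in\{-,0,+\}$. A \emph{seed} is a triple $(t,0,0)$ with $t$ not blank. A horizontal pair of symbols is \emph{allowed} if their tiles match, their $\beta$-values agree when both are triples, and their $\alpha$-values are one of
\[
{\circ}{\circ},\quad{\circ}{-},\quad{-}{-},\quad{-}0,\quad0{+},\quad{+}{+},\quad{+}{\circ},
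\]
where $\circ$ serves as its own value. Allowed vertical pairs are defined in the same way, reading upwards and interchanging $\alpha$ and $\beta$. Let $U=U_0\times\{0,1\}$, with the involution which changes the bit. Let $V$ consist of the pairs whose symbols form an allowed vertical pair. Let $H$ consist of the pairs whose symbols form an allowed horizontal pair, and whose bits are equal unless the second symbol is a seed.

(1) Take a finite tiling, choose a nonblank point, and choose a square box whose interior contains all the nonblank points. Inside the box, let $\alpha$ and $\beta$ be the signs of the coordinates relative to the chosen point. Outside the box use $\circ$. All adjacent pairs are allowed.

Translate the box to $\{0,\dots,R-1\}^2$. Put $m=R+2$ and let $N\ge m(R+2)$. For $0\le n<N$, write $n=x+my$ with $0\le x<m$, and give $n$ the symbol at $(x,y)$. Extend with period $N$. Every pair $(n,n+1)$ or $(n,n+m)$ then repeats a pair from the plane: when it wraps around, its first symbol is $\circ$, and its second has $\circ$ as its true left or lower neighbour. Change the bit at the seed in each period.

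(2) Give $(x,y)\in\ZZ^2$ the symbol of $u(x+my)$. This configuration is periodic in both coordinates, and all its adjacent pairs are allowed. The bit of $u$ is not constant, so there is a seed, which we place at the origin.

Consider a maximal horizontal run of triples which contains a point with $\alpha=0$. Its $\alpha$-values are $-$ to the left of that point and $+$ to the right, so by periodicity it is finite. In the same way, the maximal vertical run $C$ of triples through the origin is finite. We have $\alpha=0$ along $C$, so the union $K$ of the horizontal runs through the points of $C$ is finite.

Suppose that a triple is vertically adjacent to a point of $K$ in a column $x>0$. It has $\alpha=+$, so its left neighbour is a triple, and this too is vertically adjacent to a point of $K$. Continuing, we reach column $0$ at a point of $C$. So the original triple lies in $K$. The case $x<0$ is symmetric, and the case $x=0$ is clear. Hence $K$ is surrounded by symbols $\circ$, and replacing every tile outside $K$ by the blank tile gives a finite tiling.
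\end{proof}

We shall place the terms of a sequence on the rows and columns of a strip, and compare them along marked diagonals. The marks must obey the rule that three corners of a square determine the fourth. The next lemma provides them, using the construction in the appendix. For $2<m<N-1$, the \emph{zone} of an integer $r\in\{0,\dots,N\}$ is $0,1,2,3,4$ or $5$ according as
\[
r=0,\quad r=1,\quad1<r<m,\quad r=m,\quad m<r<N,\quad\text{or}\quad r=N.
\]

\begin{lemma}\label{lem:zones}
There are a strip system $(L',T',T'_\pm)$ and a map $\zeta\colon L'\to\{0,\dots,5\}$, with $L'_-=\zeta^{-1}(0)$ and $L'_+=\zeta^{-1}(5)$, such that the following hold.
\begin{enumerate}
\item If $N=2^K$ with $K\ge7$ odd, and $2<m<N-1$, then there is a strip $\sigma$ of width $N$ for which $\zeta(\sigma(i,j))$ is the zone of $i-j$.
\item For every strip $\sigma$, of any width $N$, there is $m$ with $2<m<N-1$ for which $\zeta(\sigma(i,j))$ is the zone of $i-j$.
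\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_N$ be as in Proposition~\ref{prop:diag}. For $N$ and $m$ as in (1), put
\[
\Phi(i,j)=\big(\varphi_N(i+1,j),\ \varphi_N(i,j),\ \varphi_N(i+1-m,j)\big).
\]
These maps form a deterministic family, as do their transposes. The value $\Phi(i,j)$ tells us which of the congruences $i-j\equiv0,1,m\pmod N$ hold. For $0\le i-j\le N$ put
\[
\sigma_{N,m}(i,j)=\big(\text{zone of $i-j$},\ \Phi(i,j),\ \Phi(j,i)\big).
\]
Let $L'$ be the finite set of values of all the maps $\sigma_{N,m}$, and let $\zeta$ be the first coordinate. Let $T'$ and $T'_\pm$ be the smallest sets for which all the $\sigma_{N,m}$ satisfy the conditions on a strip.

Suppose that three entries of $(a,b,c,a')\in T'$ are known. They include a horizontal and a vertical neighbour of the fourth, so they determine its last two coordinates. The entries $a$ and $a'$ have the same zone. The zone of $b$, or of $c$, is determined by the zone of $a$ together with the three congruences. So the fourth entry is determined.

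The middle entry of an element of $T'_-$ has the form $\sigma_{N,m}(i+1,i)$. It contains $\Phi(i+1,i)$ and $\Phi(i,i+1)$, and these determine $\Phi(i,i)$ and $\Phi(i+1,i+1)$. So it determines both outer entries. By periodicity the same argument applies to the middle entry $\sigma_{N,m}(i+N,i+1)$ of an element of $T'_+$. Thus we have a strip system, and (1) holds.

In any strip, $\zeta$ is constant along diagonals, because $a$ and $a'$ always have the same zone. Along a row it starts at $0$, ends at $5$, and increases by $0$ or $1$ at each step. It can stay constant only at the values $2$ and $4$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The system of Lemma~\ref{lem:zones} is a single finite object, independent of $\tau$. Given $\tau$, compute $U,H,V$ as in Lemma~\ref{lem:seq}. Let $L$ consist of those $(a,u,u')\in L'\times U\times U$ such that
\begin{align*}
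u&=u'\ \text{ if }\zeta(a)=0,&(u',u)&\in H\ \text{ if }\zeta(a)=1,\\
u&=\overline{u'}\ \text{ if }\zeta(a)=5,&(u',u)&\in V\ \text{ if }\zeta(a)=3.
\end{align*}
Partition $L$ according to the first coordinate. Let $T$ and $T_\pm$ consist of the tuples which project to $T'$ and $T'_\pm$, and in which vertically adjacent entries have the same $u$ and horizontally adjacent entries have the same $u'$. Three corners of a square determine the coordinates $u,u'$ of the fourth. In a triple, the middle entry determines one of these coordinates for each outer entry, and the condition for zone $0$ or $5$ determines the other. So this is a strip system. The algorithm returns the presentation of its monoid.

In a strip of width $N$, the second coordinate at $(i,j)$ is a function $u(i)$ of $i$, and the third is a function $u'(j)$ of $j$. Zone $0$ gives $u=u'$. With $m$ as in Lemma~\ref{lem:zones}(2), zones $1$, $3$ and $5$ say that $u$ is an $(m,N)$-sequence. So $\tau$ has a finite tiling.

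Conversely, suppose that $\tau$ has a finite tiling. By Lemma~\ref{lem:seq}(1) there is an $(m,N)$-sequence $u$ with $m$ and $N$ as in Lemma~\ref{lem:zones}(1). Then $(i,j)\mapsto(\sigma_{N,m}(i,j),u(i),u(j))$ is a strip.

The theorem now follows from Theorem~\ref{thm:strip} and Kari's theorem.
\end{proof}

\begin{cor}
Let $\mathcal C$ be a recursively enumerable set of finite presentations of amenable quasi-lattice ordered monoids. Then some presentation of an amenable quasi-lattice ordered monoid, with finitely many generators and all relations of the form $ab=cd$, lies outside $\mathcal C$. The same holds with amenability replaced by statement \textup{(3)}, \textup{(4)} or \textup{(6)} of Theorem~\ref{thm:strip}.
\end{cor}

\begin{proof}
Otherwise we could decide whether $\tau$ has a finite tiling, by searching for one while also searching $\mathcal C$ for the presentation given by Theorem~\ref{thm:main}. Exactly one of the two searches would end.
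\end{proof}

\appendix

\section{Deterministic labellings and diagonals}

A family of maps $\varphi$ from $\ZZ^2$ to a fixed finite set is \emph{deterministic} if, for each choice of signs $\epsilon,\epsilon'\in\{\pm1\}$, the value $\varphi(i,j)$ is a function of $\varphi(i+\epsilon,j)$ and $\varphi(i,j+\epsilon')$. The function must be the same for all $(i,j)$ and all members of the family.

Lukkarila \cite{Luk} drew a diagonal deterministically using the tiles of \cite{KP}. We use instead a self-similar solution of a linear recurrence over a finite field, of the kind studied in \cite{Pru}. Let $\rho$ be an element of order $3$ in the field with four elements, and write $x\wedge y$ for the digitwise product of the binary expansions of $x$ and $y$.

\begin{lemma}\label{lem:and}
For integers $x,y$ modulo $2^J$, put $f(x,y)=\rho^{x\wedge y}$, using representatives in $\{0,\dots,2^J-1\}$. Suppose that $x$ and $y$ are not both $0$. Then
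\[
f(x,y)+f(x-1,y)+f(x,y-1)+\rho f(x-1,y-1)=0.
\]
Moreover, $x$ and $y$ have the same $2$-adic valuation if and only if $f(x,y)$ differs from both $f(x-1,y)$ and $f(x,y-1)$. Here the valuation of $0$ is $J$.
\end{lemma}

\begin{proof}
Suppose that both valuations equal $k$, and put $c=(x\wedge y)-2^k$. Then $(x-1)\wedge y=x\wedge(y-1)=c$ and $(x-1)\wedge(y-1)=c+2^k-1$. So the middle terms cancel and the outer terms cancel. Also $f(x,y)\ne\rho^c$, because $\rho^{2^k}\ne1$.

Suppose that $x$ has the smaller valuation $k$. The digits in places $0,\dots,k$ are all $0$ for $y$ and all $1$ for $y-1$, while $x$ and $x-1$ agree in the higher places. So $f(x,y)=f(x-1,y)$ and $f(x,y-1)=\rho f(x-1,y-1)$. The remaining case is symmetric.
\end{proof}

\begin{prop}\label{prop:diag}
There is a deterministic family of maps $\varphi_N$, indexed by $N=2^K$ with $K\ge7$ odd, such that $\varphi_N$ has period $N$ in each variable, and $\varphi_N(i,j)$ belongs to a fixed set of labels if and only if $i-j\equiv1\pmod N$.
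\end{prop}

\begin{proof}
For $n\in\ZZ$, let $[n]\in\{0,\dots,N-1\}$ be its residue. Let $\val(n)$ be the $2$-adic valuation of $[n]$, taken to be $K$ if $[n]=0$, and put $o(n)=[n]/2^{\val(n)}$. Call $n$ \emph{low} if $\val(n)\le K-6$.

We attach an open set $J_i\subset\RR$ to each integer $i$. If $i$ is not low, let $J_i=\RR$. If $i$ is low and $k=\val(i)$, then exactly one of the intervals
\[
(i-5\cdot2^k,\ i+3\cdot2^k),\qquad(i-3\cdot2^k,\ i+5\cdot2^k)
\]
has endpoints of valuation $k+1$. Let $J_i$ be the union of its translates by $N\ZZ$. We claim that for low $i$, an integer $j$ is an endpoint of $J_i$ if and only if
\begin{equation}\label{eq:post}
\val(j)=\val(i)+1,\quad i\in J_j,\quad\text{and}\quad2o(j)-o(i)\equiv\pm3,\pm5\!\!\pmod{64}.
\end{equation}
To see this, we may assume that $\val(j)=k+1$. Then $j-i\equiv2^k(2o(j)-o(i))$ modulo $N$, and $K-k\ge6$. An endpoint $j$ satisfies \eqref{eq:post}, because $J_j$ contains all points at distance less than $6\cdot2^k$ from $j$. Conversely, assume \eqref{eq:post}. If $j$ is low, then $i\in J_j$ gives $j-i\equiv c2^k$ with $|c|<10$, and the congruence forces $c\in\{\pm3,\pm5\}$. If $j$ is not low, then $K-k=6$, and the congruence alone gives this conclusion. This proves the claim.

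Put $g(i,j)=\rho^{[i]\wedge\lfloor[j]/2\rfloor}$. The label $\varphi_N(i,j)$ records the following data, which range over a finite set independent of $N$.
\begin{itemize}
\item[(a)] For $n=i$ and for $n=j$: the residue of $n$ modulo $16$, the residue of $o(n)$ modulo $64$, whether $n$ is low, and whether $n$ is divisible by $N/2$ and by $N$.
\item[(b)] The values $g(i-a,j-b)$ and $g(j-b,i-a)$ for $a,b\in\{0,1\}$.
\item[(c)] Which of $j\pm\frac12$ lie in $J_i$, and which of $i\pm\frac12$ lie in $J_j$.
\end{itemize}
This map has period $N$ in each variable.

Suppose that $\varphi_N(i+\epsilon,j)$ and $\varphi_N(i,j+\epsilon')$ are known. They contain the data (a) and three of the four values $g(i-a,j-b)$. If $j$ is odd, then $g(\cdot,j)=g(\cdot,j-1)$, which gives the fourth value. If $j$ is even, then $g(i-a,j-b)=f(i-a,j/2-b)$, where $f$ is as in Lemma~\ref{lem:and} with $J=K-1$. If $N/2$ divides $i$ and $N$ divides $j$, then all four values are $1$, because $2^{K-1}\equiv1\pmod3$. Otherwise the linear relation gives the fourth value. For low $i$, Lemma~\ref{lem:and} also tells us whether $\val(j)=\val(i)+1$. The same reasoning applies with $i$ and $j$ interchanged, so (b) is determined.

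We know whether $j+\epsilon'/2\in J_i$. To decide whether $j-\epsilon'/2\in J_i$, we need only know whether $j$ is an endpoint of $J_i$. It is not unless $i$ is low and $\val(j)=\val(i)+1$. In that case $i$ is not an endpoint of $J_j$. So $i\in J_j$ if and only if $i+\epsilon/2\in J_j$, which is known, and \eqref{eq:post} settles the matter. By symmetry all of (c) is determined. Hence the family is deterministic.

Finally, if $i-j\equiv1\pmod N$ then one of $i,j$ is odd. An odd integer $n$ is low, and $J_n$ lies within distance $5$ of $n+N\ZZ$. So for odd $i$, we have $i-j\equiv1\pmod N$ exactly when $j+\frac12\in J_i$ and $i-j\equiv1\pmod{16}$. For odd $j$, the same holds with $i-\frac12\in J_j$. Both tests can be read from the label.
\end{proof}

\end{document}
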